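# A short proof of the Pellacci–Verzini theorem on the best fractional dispersal strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellacci and Verzini proved that, for suitable sign-changing weights, the principal eigenvalue of the spectral Neumann Laplacian of order $s$ is monotone or unimodal in $s$. We give a short proof that does not differentiate in $s$. The reciprocal of the eigenvalue is an operator norm, and a one-line identity shows that this norm is log-convex. The proof yields more: the logarithm of the eigenvalue is affine or strictly concave.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain, with Neumann eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$ and orthonormal eigenfunctions $\phi_j$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. For $0\le s\le1$ put
$$E_s(u)=\sum_{j\ge1}\mu_j^s\,(u,\phi_j)^2\in[0,\infty].$$
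Thus $E_0(u)=\int u^2-|\Omega|^{-1}(\int u)^2$, and $E_1(u)=\int|\nabla u|^2$ with form domain $H^1(\Omega)$.

Throughout, $m\in L^\infty(\Omega)$ satisfies $m^+\not\equiv0$ and $a:=-\int m>0$. Set
$$\lambda(s)=\inf\Big\{E_s(u):\ u\in L^2(\Omega),\ \int mu^2=1\Big\}.$$
For $d>0$ and $0<s\le1$, the positive principal eigenvalue of $d^s(-\Delta_{\mathrm N})^su=\lambda mu$ is defined variationally by
$$\lambda_1(m,d,s)=d^s\lambda(s).$$

Let $\Lambda$ be the first Dirichlet eigenvalue of the unit ball $B_1\subset\mathbb R^N$, and let $\omega=|\partial B_1|$. The following is the main theorem of Pellacci and Verzini [PV, Theorem 2.2].

**Theorem 1.** *Let $M,\rho,\delta>0$. Suppose that $m\ge-M$ in $\Omega$ and $m\ge\delta$ on a ball $B_\rho\subset\Omega$. Assume that either*

*(i) $\mu_1\delta\rho^2\ge M\Lambda$, or*

*(ii) $\mu_1\delta\rho^2<M\Lambda$ and $-A<\int m<0$, where*
$$A=\frac{2\omega}{\Lambda}\cdot\frac{\mu_1\delta^2\rho^{N+2}}{M\Lambda-\mu_1\delta\rho^2}.$$

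*Then, for every $d>0$, the map $s\mapsto\lambda_1(m,d,s)$ either is monotone, or increases to a unique maximum in $(0,1)$ and then decreases. The limit $\lambda_1(m,d,0^+)$ exists, and*
$$\inf_{0<s\le1}\lambda_1(m,d,s)=\begin{cases}\lambda_1(m,d,1),&d\le d^*,\\ \lambda_1(m,d,0^+),&d\ge d^*,\end{cases}\qquad d^*=\frac{\lambda_1(m,1,0^+)}{\lambda_1(m,1,1)}.$$

**The constant $A$.** This is the constant that the argument of [PV] produces. The formula printed there is $A/I$, with $I=(2\omega\rho^N/\Lambda)^{1/2}$, because a square is dropped when an integral is evaluated. That formula involves $\mu_1$, as ours does, although it is denoted $A(M,\rho,\delta,N)$. The appendix shows that the theorem fails with the misprinted value, and that no constant independent of $\Omega$ works.

**The known proof.** The only earlier proof I know is the original one. It has three stages.

1. Simplicity of $\lambda_1$ is obtained from an extension problem and a strong maximum principle. Sobolev regularity and the implicit function theorem then give smooth dependence on $s$ [PV, Appendix A].
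2. At a critical value of $s$, an auxiliary equation involving $\partial_s(-\Delta_{\mathrm N})^s$ is solved, a constrained curve of test functions is built, and a second variation is estimated [PV, Lemmas 3.4 and 3.5, Theorem 3.6].
3. That estimate requires a comparison with the first negative eigenvalue. The comparison is derived from the condition $\lambda(1)<\mu_1/M$ [PV, Lemma 3.7], which is checked with a test function.

**What is new.** We keep the last condition and its test function. Everything before them is replaced by a direct proof of the following stronger statement.

**Theorem 2.** *If $m\ge-M$ and $\lambda(1)<\mu_1/M$, then $\log\lambda$ is continuous on $[0,1]$, and is either affine or strictly concave.*

The proof needs no simplicity, maximum principle or regularity theory for the fractional problem, and no perturbation theory or second variation. Its tools are the spectral theorem and, in the equality case only, the real-analyticity of eigenfunctions of the ordinary Laplacian. No result of [PV] is used.

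The elimination of constants in Step 1 appears in [PV], where it is credited to [SS]. Step 3 is the classical spectral-radius argument for Heinz-type inequalities [H, P], written out in full. The new observation is that it applies to this problem.

## 2. Proof of Theorem 2

**Step 1. The operators.** Let $H=\{v\in L^2(\Omega):\int v=0\}$. For $v\in H$, the quadratic
$$c\mapsto\int m(v+c)^2=\int mv^2+2c\int mv-ac^2$$
is largest at $c(v)=a^{-1}\int mv$. Put $Wv=m\,(v+c(v))$. Then $W$ is a bounded self-adjoint operator on $H$, and
$$(Wv,v)=\max_{c\in\mathbb R}\int m(v+c)^2=\int mv^2+\frac1a\Big(\int mv\Big)^2\ \ge\ -M\|v\|^2. \tag{1}$$

Define a compact, injective, positive contraction $K$ on $H$ by $K\phi_j=(\mu_1/\mu_j)^{1/2}\phi_j$, and set
$$T_s=K^sWK^s,\qquad \tau(s)=\sup_{f\in H,\ \|f\|=1}(T_sf,f).$$
The functions with $E_s(u)<\infty$ are exactly those of the form $u=K^sf+c$ with $f\in H$ and $c\in\mathbb R$. For these, $E_s(u)=\mu_1^s\|f\|^2$. Maximizing $\int mu^2/E_s(u)$ first over $c$ and then over $f$ gives
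$$\tau(s)=\mu_1^s/\lambda(s). \tag{2}$$

**Step 2. $\tau(s)$ is the norm of $T_s$.** Since $\mu_1^{-s}E_s(u)$ is nondecreasing in $s$, we have $\tau(s)\ge\tau(1)>M$. By (1) and $\|K\|\le1$, the spectrum of $T_s$ lies in $[-M,\tau(s)]$. Hence $\|T_s\|=\tau(s)$.

**Step 3. Concavity.** Let $0\le s-h<s+h\le1$. Since $T_s$ is compact, there is $f\ne0$ with $T_sf=\tau(s)f$. The definition of $T_s$ gives
$$\boxed{\,T_{s+h}\,T_{s-h}\,K^h=K^h\,T_s^2.\,}$$
So $g=K^hf\neq0$ satisfies $T_{s+h}T_{s-h}\,g=\tau(s)^2g$. Taking norms,
$$\tau(s)^2\le\tau(s+h)\,\tau(s-h). \tag{3}$$

Thus $\log\tau$ is midpoint convex. It is also lower semicontinuous, because $\tau$ is the supremum of the continuous functions $s\mapsto(WK^sv,K^sv)$ over unit vectors $v$. A finite function on $[0,1]$ with these two properties is convex and continuous. By (2), $\log\lambda$ is concave and continuous.

**Step 4. The equality case.** If (3) is always strict, then $\log\lambda$ is strictly concave. Suppose instead that equality holds for some $s$ and $h$.

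Then $\|T_{s-h}g\|=\tau(s-h)\|g\|$. By Step 2, $\tau(s-h)$ is the only point of maximal modulus in the spectrum of $T_{s-h}$, so $T_{s-h}g=\tau(s-h)g$. Applying $K^h$ gives $\tau(s)f=\tau(s-h)K^{2h}f$. Hence $f$ is a Neumann eigenfunction of $-\Delta$, with some eigenvalue $\mu>0$.

The equation $T_sf=\tau(s)f$ now reads $Wf=\beta f$, where $\beta=\mu^s/\lambda(s)>0$. With $c=c(f)$ and $u=f+c$, this says
$$mu=\beta f,\qquad\text{that is,}\qquad(\beta-m)u=\beta c. \tag{4}$$
Being real-analytic, $f$ is nonzero almost everywhere. So $c=0$ would give $m=\beta>0$, which is impossible. Changing the sign of $f$ if necessary, assume $c>0$. By (4), $|u|$ is bounded away from zero. Since $u$ is continuous and has mean $c$ on the connected set $\Omega$, we get $\inf u>0$.

For $v\in L^2$, equation (4) and the Cauchy–Schwarz inequality $(\int v)^2\le c|\Omega|\int v^2/u$ give
$$\frac1\beta\int mv^2=\int v^2-c\int\frac{v^2}{u}\le E_0(v).$$
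For bounded $v\in H^1$, test $-\Delta u=\mu f$ with $v^2/u$ (Picone's argument):
$$\frac\mu\beta\int mv^2=\int\nabla u\cdot\nabla\frac{v^2}{u}=\int|\nabla v|^2-\int\Big|\nabla v-\frac vu\nabla u\Big|^2\le E_1(v).$$
By truncation, the resulting inequality holds for all $v\in H^1$.

Therefore $\lambda(0)\ge1/\beta$ and $\lambda(1)\ge\mu/\beta$, so $\lambda(s)=\mu^s/\beta\le\lambda(0)^{1-s}\lambda(1)^s$. A concave function that does not exceed its chord at some interior point is affine. ∎

## 3. Proof of Theorem 1

Let $\eta\ge0$ be the first Dirichlet eigenfunction of $B_\rho$, extended by zero, with $\|\eta\|=1$. Let $p=|\nabla\eta|$ on $\partial B_\rho$. The divergence theorem and Rellich's identity [R] state, respectively, that
$$\Lambda\rho^{-2}\int\eta=\omega\rho^{N-1}p,\qquad 2\Lambda\rho^{-2}=\omega\rho^Np^2.$$
Hence $(\int\eta)^2=2\omega\rho^N/\Lambda=I^2$.

The function $u=\eta+a^{-1}\int m\eta$ satisfies $E_1(u)=\Lambda/\rho^2$ and
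$$\int mu^2=\int m\eta^2+\frac1a\Big(\int m\eta\Big)^2\ge\delta+\frac{\delta^2I^2}{a}.$$
Consequently $\lambda(1)<\mu_1/M$ whenever
$$a\,(M\Lambda-\mu_1\delta\rho^2)<\mu_1\delta^2\rho^2I^2.$$
This holds under either (i) or (ii).

By Theorem 2, $\log\lambda_1(m,d,s)=s\log d+\log\lambda(s)$ extends continuously to $[0,1]$ and is affine or strictly concave. So it is monotone, or it increases to a unique interior maximum and then decreases. In both cases
$$\inf_{0<s\le1}\lambda_1(m,d,s)=\min\{\lambda(0),\,d\lambda(1)\}.$$
Since $\lambda_1(m,d,0^+)=\lambda(0)$, this is the stated formula. ∎

## 4. Remarks

**Periodic habitats.** The proof applies verbatim on a rectangular flat torus, with $\mu_1$ replaced by the first positive periodic eigenvalue. That eigenvalue is four times the first positive Neumann eigenvalue of the cell, so hypotheses stated with either one suffice. This gives [PV, Theorem 2.3].

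**The abstract condition of [PV].** Let $\lambda_{-1}$ be the first negative eigenvalue. The equality $\|T_s\|=\tau(s)$ says exactly that $\lambda_1\le-\lambda_{-1}$. Step 3 therefore gives log-concavity on every interval of orders where this inequality holds.

**The affine case occurs.** On $(0,\pi)$ take $m=\cos x/(c+\cos x)$ with $c>1$. The Cauchy–Schwarz bound of Step 4 gives $\lambda(0)\ge1$, and the test function $c+\cos x$ gives $\lambda(1)\le1$. Since $\mu_1=1$, the function $\lambda$ is nondecreasing, so $\lambda\equiv1$. Hypothesis (ii) holds for large $c$, because $a$ is of order $c^{-2}$ while $A$ can be taken of order $c^{-1}$. Thus "monotone" in Theorem 1 must include "constant".

## Appendix. The hypotheses and the constant

This appendix is not used in the proofs above. Part (a) confirms a phenomenon observed numerically in [PV, Section 5].

**Proposition.** *For $N=1$, Theorem 1 becomes false if*

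*(a) the alternative "(i) or (ii)" is omitted;*

*(b) $A$ is replaced by $A/I$; or*

*(c) $A$ is replaced by any positive constant depending only on $M,\rho,\delta,N$.*

*Proof.* Let $\Omega=(0,\pi)$, so that $\mu_j=j^2$, and let $D=(0,\pi/2)$. For $k>1$ let $m_k=1$ on $D$ and $m_k=-k$ elsewhere. Write $\lambda(m_k,s)$ for the corresponding $\lambda(s)$. It is nondecreasing in both $k$ and $s$. We claim that
$$\lim_{k\to\infty}\lambda(m_k,s)=\ell(s):=\inf\{E_s(v):\ \|v\|=1,\ v=0\text{ off }D\}. \tag{5}$$
Clearly $\lambda(m_k,s)\le\ell(s)$. Conversely, near-minimizers $u_k$ rescaled to $\|u_k\|=1$ satisfy $\int_{\Omega\setminus D}u_k^2\le1/k$ and $E_s(u_k)\le\lambda(m_k,s)+o(1)$. For $s>0$, a subsequence converges in $L^2$ and Fatou's lemma gives (5). For $s=0$, replace $u_k$ by $u_k\mathbf 1_D$ and use the boundedness of the form $E_0$.

By Cauchy–Schwarz, $\ell(0)=1/2$. Also $\ell(1)=1$, with minimizer $\zeta=2\pi^{-1/2}\mathbf 1_D\cos x$. Its cosine expansion gives
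$$\ell(s)\le e(s):=E_s(\zeta)=\frac12+\frac8{\pi^2}\sum_{j\ge1}\frac{(4j^2)^s}{(4j^2-1)^2}.$$

**(a)** Since $8j/(4j^2-1)^2=(2j-1)^{-2}-(2j+1)^{-2}$, we have $e(1/2)=\frac12+\frac2{\pi^2}<2^{-1/2}$. By (5), for large $k$,
$$\lambda(m_k,1/2)^2<\lambda(m_k,0)\,\lambda(m_k,1)\le\lambda(m_k,0^+)\,\lambda(m_k,1).$$
For $d=d^*$, the value of $\lambda_1(m_k,d,s)$ at $s=1/2$ is therefore below its values at both $0^+$ and $1$.

**(b)** Dilate the example in (a) to $(0,t\pi)$, taking $M=k$, $\delta=1$ and $\rho=t\pi/4$. This multiplies $\lambda(s)$ by $t^{-2s}$, which only rescales $d$. Now $a$ is a constant times $t$, while $A/I$ is a positive constant times $t^{1/2}$. So $a<A/I$ for small $t$.

**(c)** We first show that concavity fails within $(1/2,1]$. Let $v$ be a unit vector vanishing off $D$, and put $v_j=(v,\phi_j)$. The families $(\sqrt2\phi_{2j})_{j\ge0}$ and $(\sqrt2\phi_{2j+1})_{j\ge0}$ are both orthonormal bases of $L^2(D)$. So the even and the odd modes each carry half of $\|v\|^2$, and
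$$E_{1/2}(v)=\sum_j jv_j^2\ge\frac52-2(v_0^2+v_1^2).$$
The Gram matrix of $\phi_0,\phi_1$ in $L^2(D)$ has largest eigenvalue $\frac12+\frac{\sqrt2}\pi$. Hence $\ell(1/2)\ge\frac32-\frac{2\sqrt2}\pi$, and the chord of $\log\ell$ over $[1/2,1]$ has slope less than $1.03$. On the other hand, $e(1)=1$ and
$$e'(1)\ge\frac8{\pi^2}\Big(\frac49\log4+\frac{16}{225}\log16+\int_3^\infty\frac{\log 2x}{2x^2}\,dx\Big)>1.03.$$
So $\log\ell$ lies strictly below that chord at some $s_0$ near $1$. By (5) and monotonicity in $s$, we can fix $k$ and $s_1\in(1/2,s_0)$ such that $\log\lambda(m_k,\cdot)$ lies, at $s_0$, strictly below its chord over $[s_1,1]$.

Put $a=-\int m_k$. Given $C>0$, let
$$w_r=m_k+\frac Cr\big(\mathbf 1_{(0,2r)}-\mathbf 1_{(2r,4r)}\big),$$
which also has integral $-a$. For $s>1/2$, the set $\{v\in H:E_s(v)=1\}$ is uniformly bounded and equicontinuous. By the equalities in (1) and (2), $\lambda(w_r,s)\to\lambda(m_k,s)$ as $r\to0$. The strict chord inequality thus persists for small $r$.

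It also holds for the weight $\widetilde m(y)=rC^{-1}w_r(ry)$ on $(0,\pi/r)$, since this rescaling adds an affine function to $\log\lambda$. Choose $d$ to make the chord horizontal. Then
$$\lambda_1(\widetilde m,d,s_0)<\lambda_1(\widetilde m,d,s_1)=\lambda_1(\widetilde m,d,1),$$
so the conclusion of Theorem 1 fails. For small $r$ we have $\widetilde m\ge-1$ everywhere and $\widetilde m\ge1$ on $(0,2)$, so we may take $M=\delta=\rho=1$. Finally, $\int\widetilde m=-a/C$, which is arbitrarily close to $0$ for large $C$. ∎
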